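\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bff}{{\bf f}}
\begin{document}
\thispagestyle{empty}
\setlength{\baselineskip}{6mm}

\vspace*{7mm}
\begin{center}
{\large{\bf Gauge coupling constant, on-shell compositeness \\
and \\
supersymmetry}} \\[20mm]
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{abstract}
We show that the relation between nonlinear and linear supersymmetry (NL/L SUSY relation)
fixes a bare gauge coupling constant in a gauge invariant way,
once the composite fields are required to solve the field equations of the linear theory.
In two dimensions, $N=2$ SUSY QED with matter of mass $m$ meets this requirement
through the next-to-leading order of the derivative expansion,
for any number of Nambu-Goldstone (NG) fermions, if and only if
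$e=\sqrt{1+\sqrt2}\,\kappa m^2$ and the Fayet-Iliopoulos parameter is $\xi=\sqrt{(1+\sqrt2)/2}$.
Here $\kappa$ is the constant of the Volkov-Akulov action,
and no adjustable vacuum value enters.
For renormalizable $N=1$ theories in four dimensions
the leading order requirement gives an exact formula for a $U(1)$ coupling,
and a sharp lower bound on the coupling of any gauge group,
in terms of the low energy scattering of NG fermions.
All results are classical.
\\[5mm]
\noindent
PACS: 11.30.Pb, 12.60.Jv, 12.60.Rc, 11.15.Ex \\[2mm]
\noindent
Keywords: supersymmetry, Nambu-Goldstone fermion,
nonlinear/linear SUSY relation, gauge coupling constant
\end{abstract}

\newpage

\noindent
Spontaneously broken supersymmetry (SUSY) has two descriptions,
one by linear (L) SUSY multiplets \cite{WZ,FI}
and the other by the nonlinear (NL) SUSY of the Nambu-Goldstone (NG) fermion alone \cite{VA}.

They are connected by writing every component of an LSUSY multiplet
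as a composite of the NG fermion \cite{IK,RUZ} ({\it NL/L SUSY relation}).
In the scenario based on NLSUSY general relativity \cite{KS1}
the NG fermion is the only elementary matter field,
and one may ask whether the gauge coupling constants of the LSUSY theory can be computed.
Shima and Tsuda \cite{ST1} raised this question for $N=2$ SUSY QED in two dimensions ($d=2$).
From constant SUSY invariant constraints they obtained
\be
L_{\rm SUSYQED}=f\,L_{\rm NLSUSY},\qquad f=\xi^2-(\xi^i)^2\exp(-4e\xi_c),
\label{old}
\ee
and solved $f=1$ for the coupling $e$.
Here $\xi/\kappa$ is the Fayet-Iliopoulos (FI) parameter,
while $\xi_c$ and $\xi^i/\kappa$ are the values assigned to
the lowest component of the gauge superfield ${\cal V}$
and to the auxiliary fields of the matter superfields $\Phi^i$.
The later treatments \cite{ST2} arrive at the same formula.
However, ${\cal V}\to{\cal V}-\xi_c$, $\Phi^i\to\exp(-2e\xi_c)\Phi^i$
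is a supergauge transformation.
Only the product $\exp(-2e\xi_c)\xi^i$ has an invariant meaning,
and $f$ does not contain $e$ when written in terms of it.
Thus $f=1$ can be met for every $e$.
Moreover these composites do not solve the LSUSY field equations,
which set the matter auxiliary fields to zero.

The dynamics of the NG fermion in LSUSY theories has been studied from other points of view.
The cancellation of its non-derivative four-fermion interactions
is a familiar low energy theorem (see \cite{BFZ}).
The vacuum identities (\ref{FD}) and (\ref{sumrule}) below are known
from the study of metastability \cite{GS}.
Benakli, Chen and Goodsell \cite{BCG} reduced the Higgs phase of the FI model
to the NLSUSY model at leading order, using among other tools the super-unitary gauge.
Bellazzini, Pomarol, Romano and Sciotti \cite{BPRS} derived positivity constraints
on the coefficients of the four-NG-fermion amplitude
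and identified SUSY breaking models at the corners of the allowed region.

In this letter we add to the NL/L SUSY relation the requirement
that the composites solve the LSUSY field equations.
We find necessary and sufficient conditions for this {\it on-shell} relation
in all renormalizable theories in which the NG fermion is the only massless particle.
In $d=2$ the first correction to the NLSUSY action consists of a single operator,
and its vanishing determines the coupling of massive $N=2$ SUSY QED, Eq.(\ref{main}).
We also treat $d=4$, which was left open in Ref.\cite{ST1},
for any gauge group and matter content, Eqs.(\ref{bound}) and (\ref{U1}).
To our knowledge these determinations of the coupling are new.

We first recall the NLSUSY model \cite{VA} in $d=4$, with signature $(+,-,-,-)$.
The Majorana NG fermion $\psi$ transforms as
\be
\delta_\zeta\psi={1\over\kappa}\zeta+X^a\partial_a\psi,\qquad X^a=i\kappa\bar\psi\gamma^a\zeta,
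\label{NL}
\ee
and its Lagrangian is
\be
L_{\rm NLSUSY}=-{1\over2\kappa^2}\,|w|,\qquad |w|=\det(w^a{}_b),\qquad
w^a{}_b=\delta^a_b-i\kappa^2\bar\psi\gamma^a\partial_b\psi .
\label{VA}
\ee
We call a local function $O$ {\it covariant} if $\delta_\zeta O=X^a\partial_aO$.
With $\nabla_a=(w^{-1})^b{}_a\partial_b$, both $\nabla_a\psi$ and $\nabla_aO$ are covariant.
The derivative expansion is ordered by the {\it weight},
which is the number of derivatives minus half the number of $\psi$'s.
Every term of Eq.(\ref{VA}) has weight $0$.
Throughout, the $d=2$, $N=2$ theories are those obtained from $d=4$, $N=1$
by dropping the dependence on two spatial coordinates.
Then $\psi$ splits into two Majorana spinors $\psi^i$,
and Eq.(\ref{VA}) becomes the NLSUSY model of Ref.\cite{ST1}.

On the LSUSY side we take any renormalizable gauge theory \cite{WB}
with chiral multiplets $(\phi^i,\chi^i)$, vector multiplets $(v_a^A,\lambda^A)$ and superpotential $W$.
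The Hermitian generators $T^A$ include the coupling constants,
and the Abelian factors may have FI terms $\xi^A/\kappa$.
The potential and the Yukawa terms are
\begin{gather}
U=F^\dagger F+{1\over2}D^AD^A,\qquad F^i=\overline{W_i},\qquad
D^A=\phi^\dagger T^A\phi-{\xi^A\over\kappa},\\
L_{\rm Y}=-{1\over2}W_{ij}\chi^i\chi^j-\sqrt2\,(\phi^\dagger T^A\chi)\lambda^A+{\rm h.c.}
\label{Yuk}
\end{gather}
A vacuum is a stationary point $\phi_0$ of $U$ without tachyons and with $v_a^A=0$.
From now on $F$ and $D$ denote the values there, and $U_0=U(\phi_0)$.
Stationarity and the gauge invariance of $W$ give
\be
W_{ij}F^j=-D^A(\phi_0^\dagger T^A)_i,\qquad
\phi_0^\dagger T^AF=0,\qquad
W_{ij}(T^A\phi_0)^j=-(F^\dagger T^A)_i .
\label{stat}
\ee
Contracting the first equation with $(T^A\phi_0)^i$, using the third and taking the real part, we have
\be
2F^\dagger T^AF=(M_V^2D)^A,\qquad (M_V^2)^{AB}=\phi_0^\dagger\{T^A,T^B\}\phi_0,
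\label{FD}
\ee
where $M_V^2$ is the vector mass matrix.
Let $B_r$ be the canonically normalized real components of $\delta\phi=\phi-\phi_0$,
and let $M_S^2$ be their mass matrix.
Define a complex vector $\bff$ by $F^i\partial/\partial\phi^i=\bff_r\,\partial/\partial B_r$,
so that $\bff^\dagger\bff=F^\dagger F$.
We expand
$F^i\partial_iU=F^iW_{ij}(\phi)\overline{W_j(\phi)}+D^A(\phi)\,\phi^\dagger T^AF$
to first order in $\delta\phi$.
By Eq.(\ref{stat}) the variation of $\overline{W_j}$ contributes $D^A\delta\phi^\dagger T^AF$,
and that of $D^A(\phi)$ contributes nothing. Hence
\be
\bff^TM_S^2B=W_{ijk}F^iF^j\delta\phi^k+2D^A\,\delta\phi^\dagger T^AF .
\label{fMB}
\ee
Differentiating along $\bar\bff$ and using Eq.(\ref{FD}), we also find
\be
\bff^\dagger M_S^2\bff=D^TM_V^2D .
\label{sumrule}
\ee

Now we state the compositeness condition.
A {\it SUSY invariant relation} $\varphi=\varphi(\psi)$ expresses all LSUSY component fields
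as Lorentz covariant, local, formal power series in $\psi$ and its derivatives,
such that Eq.(\ref{NL}) induces their LSUSY transformations up to gauge transformations.
The solutions of constant constraints are special cases.
Put $\Gamma[\psi]=S_{\rm LSUSY}[\varphi(\psi)]$.
We say that the {\it on-shell NL/L SUSY relation holds up to weight $n$}
if there is a SUSY invariant relation such that
\begin{itemize}
\item[(i)] $\Gamma=S_{\rm NLSUSY}+[\text{terms of weight greater than }n]$,
\item[(ii)] every LSUSY field equation, evaluated on $\varphi(\psi)$,
follows from $\delta\Gamma/\delta\psi=0$.
\end{itemize}
Condition (i) is the usual equality of the actions, to the stated accuracy.
Condition (ii) says that a motion of the constituent is also a motion of the LSUSY fields.
Both are gauge invariant.

Let us derive the consequences of (i) and (ii) by expanding in powers of $\psi$.
We write $G$ for the left-handed Weyl part of $\psi$,
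and $\approx$ for equality modulo the free Dirac equation
(and modulo total derivatives in a Lagrangian).
At order zero, (ii) says that $\varphi(0)$ is a stationary point, and (i) gives
\be
f\equiv2\kappa^2U_0=1 .
\label{f1}
\ee
At order one, the LSUSY transformation law fixes the non-derivative terms of the composite fermions,
while Lorentz covariance forces every derivative term to contain the Dirac operator.
Up to a conventional phase, therefore,
\be
\chi^i\approx\sqrt2\,\kappa F^iG,\qquad \lambda^A\approx\kappa D^AG .
\label{dir}
\ee
By Eq.(\ref{stat}) this is a null vector of the fermion mass matrix.
We insert it into the Yukawa and gauge couplings, in the unitary gauge.
The gaugino current drops out by the antisymmetry of the structure constants,
and Eqs.(\ref{FD}) and (\ref{fMB}) give the terms linear in the boson fluctuations,
\be
-\kappa^2\left(\bff^TM_S^2B\;G^2+{\rm h.c.}\right)-\kappa^2\,D^TM_V^2v_a\,j^a,
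\qquad j^a=\bar G\bar\sigma^aG .
\label{source}
\ee
Only massive bosons appear here, and $\partial_aj^a\approx0$.

Denote the boson fluctuations of order $\psi^2$ collectively by $\beta$,
their kinetic operator by $K$, and the expression (\ref{source}) by $-\beta J$.
In the quartic part $L_4$ of $\Gamma$, the terms of order $\psi^4$ in the composite bosons
drop out by stationarity.
The terms of order $\psi^3$ in the composite fermions multiply the linearized fermion equations
and are $\approx0$.
Thus $L_4\approx-{1\over2}\beta K\beta-\beta J$.
Condition (ii) gives $K\beta\approx-J$, so that $L_4\approx{1\over2}JK^{-1}J$, i.e.
\be
L_4\approx\kappa^4\,\bar G^2\,\bff^\dagger{M_S^4\over M_S^2+\Box}\bff\;G^2
-{\kappa^4\over2}\,j_a\,D^T{M_V^4\over M_V^2+\Box}D\;j^a+[G^4,\ \bar G^4\ \text{terms}] .
\label{L4}
\ee
This holds whichever SUSY invariant relation is used.
Let $p_1,p_2$ be the incoming momenta of the two $G$'s and $p_3,p_4$ those of the two $\bar G$'s,
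with $s=(p_1+p_2)^2$, $t=(p_1+p_3)^2$, $u=(p_1+p_4)^2$ and $s+t+u=0$.
We use the Fierz identity
$(\bar G_3\bar\sigma^aG_1)(\bar G_4\bar\sigma_aG_2)=2(\bar G_3\bar G_4)(G_1G_2)$
and symmetrize in $t$ and $u$.
The $\bar G^2G^2$ part of Eq.(\ref{L4}) becomes ${\cal F}\,\bar G^2G^2$ with
\begin{gather}
{\cal F}={\kappa^2\over2}\sum_{k\ge-1}\left\{a_k\,s^{k+1}-b_k\,(t^{k+1}+u^{k+1})\right\},
\label{amp}\\
a_k=2\kappa^2\,\bff^\dagger M_S^{-2k}\bff,\qquad b_k=\kappa^2\,D^TM_V^{-2k}D .
\label{moments}
\end{gather}
All powers of the mass matrices, including the zeroth, are taken on the massive subspaces.
The $k$-th term has weight $2k$.
The term $k=-1$ vanishes, since Eq.(\ref{sumrule}) reads
\be
a_{-1}=2b_{-1} .
\label{am1}
\ee

On the other hand, the quartic term of Eq.(\ref{VA}) is
$\approx-{1\over2}\kappa^2\bar G^2\Box G^2$ \cite{KSKT},
which corresponds to ${\cal F}={1\over2}\kappa^2s$.
The relation up to weight $0$ therefore requires
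\be
a_0+b_0=1 .
\label{w0}
\ee
Comparing with Eq.(\ref{f1}), we see that $\bff$ and $D$ have no components along massless bosons.
Hence $a_0=2\kappa^2F^\dagger F$ and $b_0=\kappa^2D^TD$.
By Eq.(\ref{am1}), if one of $F$ and $D$ vanished then so would the other,
in conflict with Eq.(\ref{w0}).
So both are nonzero, and all $a_k$ and $b_k$ are positive.
A superpotential and a Higgsed gauge field are thus indispensable.
In particular, the massless theory of Eq.(\ref{old}) has no on-shell NL/L SUSY relation.

In $d=4$ the weight $2$ term $a_1s^2-b_1(t^2+u^2)$ cannot vanish identically.
In $d=2$ the kinematics allows only $t=0$, $u=-s$ (or the reverse), and
\be
{\cal F}={\kappa^2\over2}\left\{s+(a_1-b_1)s^2+(a_2+b_2)s^3+\cdots\right\}.
\label{amp2}
\ee
The relation up to weight $2$ then requires
\be
a_1=b_1,
\label{w2}
\ee
and the relation up to weight $4$ is impossible.

Next we show that these conditions are also sufficient, to all orders in $\psi$,
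when the NG fermion is the only massless particle.
Assume this and Eq.(\ref{f1}).
Then Eq.(\ref{w0}) holds and $F\ne0$.
The vectors $T^A\phi_0$ are linearly independent over the complex numbers,
for otherwise Eq.(\ref{Yuk}) would leave a pure gaugino massless.
We may therefore impose the super-unitary gauge $\phi_0^\dagger T^A(\Phi-\phi_0)=0$.
It leaves general real superfields ${\cal V}^A$ and the remaining chiral superfields $\Phi$,
on whose components $\varphi$ LSUSY acts off shell with no gauge freedom.
The field equations lost in this algebraic gauge fixing follow from the others
by the Noether identities.
The non-derivative quadratic part of the Lagrangian consists of the mass terms
and the auxiliary field terms, so its only null direction is Eq.(\ref{dir}).

Following Ivanov and Kapustnikov \cite{IK}, we introduce
\be
x'^a=x^a+i\kappa\bar\theta\gamma^a\psi,\qquad\theta'=\theta-\kappa\psi,
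\label{shift}
\ee
and let $\tilde\varphi(x)$ be the independent components of ${\cal V}^A(x',\theta')$
and $\Phi(x',\theta')$ in the expansion in $\theta$.
The $\tilde\varphi$ are covariant \cite{IK}.
At the linearized level about the vacuum $\varphi_0$,
they differ from $\varphi$ only by the subtraction of Eq.(\ref{dir}) from the fermions.
We define $\psi$ by the SUSY invariant constraint
$\sqrt2F^\dagger\tilde\chi+D^A\tilde\lambda^A=0$,
and denote the remaining components of $\tilde\varphi-\varphi_0$ by $h$.
The map $(\psi,h)\to\varphi$ has an invertible algebraic linear part,
so it is an invertible local change of variables in the sense of formal series.

A supertranslation of $(x',\theta')$ preserves the measures of the full and the chiral superspace,
and acts on $(x,\theta)$ as a reparametrization of $x$ alone.
Changing the integration variables by Eq.(\ref{shift}) and integrating over $\theta$,
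we therefore obtain
\be
S_{\rm LSUSY}=\int d^dx\,|w|\,{\cal L}
\label{cov}
\ee
with a covariant local function ${\cal L}$.
Such a function depends only on $h$, $\nabla_a\psi$ and their covariant derivatives.
Indeed, all ordinary derivatives can be traded for covariant ones,
and then the undifferentiated $\psi$ is the only variable that transforms inhomogeneously.
Setting $\psi=0$ shows that the non-derivative part of ${\cal L}$ is
$-U_0-{1\over2}hK_0h+O(h^3)$, where $K_0$ is invertible
because the null direction has been removed.
The field equation of $h$ thus equates $K_0h$ to a sum of covariant terms,
each of which contains a derivative or is nonlinear in $h$.
By iteration it has a unique solution of positive weight,
\be
h=h(\nabla\psi,\nabla\nabla\psi,\dots).
\label{constraint}
\ee
These are the SUSY invariant constraints that replace the constant ones of Ref.\cite{ST1}.
The resulting $\varphi(\psi)$ satisfies (ii),
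since $\delta S_{\rm LSUSY}/\delta h$ vanishes identically
and then $\delta S_{\rm LSUSY}/\delta\psi=\delta\Gamma/\delta\psi$. Furthermore
\be
\Gamma=\int d^dx\,|w|\left(-{1\over2\kappa^2}+{\cal L}_1+{\cal L}_2+\cdots\right),
\label{Gamma}
\ee
where ${\cal L}_k$ is a covariant Lorentz scalar of weight $k$.
This proves the relation up to weight $0$ in both dimensions.

To reach weight $2$ we use the freedom to redefine $\psi$.
For a covariant Majorana spinor $\eta$, consider
\be
\delta_\eta\psi=\eta-i\kappa^2(\bar\psi\gamma^a\eta)\,\partial_a\psi .
\label{redef}
\ee
It commutes with Eq.(\ref{NL}), because $\bar\zeta\gamma^a\eta=-\bar\eta\gamma^a\zeta$.
Up to a Lie derivative it changes $d\psi$ by $d\eta$
and $w^a{}_bdx^b$ by $-2i\kappa^2\bar\eta\gamma^ad\psi$.
Hence it preserves the form of Eq.(\ref{Gamma}), and
\be
\delta_\eta S_{\rm NLSUSY}=i\int d^dx\,|w|\,\bar\eta\gamma^a\nabla_a\psi .
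\label{redundant}
\ee
If $\eta$ has weight $k-{1\over2}$ with $k\ge1$, the formal flow of Eq.(\ref{redef})
gives a new SUSY invariant relation satisfying (ii).
It adds Eq.(\ref{redundant}) to $\Gamma$ at weight $k$ and leaves the lower weights unchanged.
So terms containing the factor $\gamma^a\nabla_a\psi$ can be removed successively.
Terms containing a covariant derivative of this factor take the same form
after partial integration.

In $d=2$ we use the real light-cone components $\psi^i_\pm$ of spin $\pm{1\over2}$
and the derivatives $\nabla_\pm$ of spin $\pm1$.
The removable factors are $\nabla_-\psi_+^i$ and $\nabla_+\psi_-^i$.
Every $\psi$ in ${\cal L}_k$ carries at least one derivative,
so there are only three cases with $k\le2$.

(a) Two fields and two derivatives ($k=1$).
The only scalars without a removable factor are $\nabla_+\psi_+^i\nabla_-\psi_-^j$.
They are removable as well, since
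$|w|(\nabla_+\psi^i_+\nabla_-\psi^j_--\nabla_-\psi^i_+\nabla_+\psi^j_-)\,d^2x$
is proportional to the exact form $d\psi_+^i\wedge d\psi_-^j$.

(b) Two fields and three derivatives ($k=2$).
The derivatives carry odd spin, so the fields have the same chirality, say $+$.
Then two of the derivatives are $\nabla_-$ and one is $\nabla_+$.
At least one $\psi_+$ is acted on directly by $\nabla_-$, and the term is removable.

(c) Four fields with one derivative each ($k=2$).
The non-removable factors $\nabla_\pm\psi_\pm^i$ have spin $\pm{3\over2}$, so two of each are needed.
Fermi statistics leaves the single operator
\be
{\cal O}=\nabla_+\psi_+^1\,\nabla_+\psi_+^2\,\nabla_-\psi_-^1\,\nabla_-\psi_-^2 .
\ee

After two redefinitions, therefore,
$\Gamma=S_{\rm NLSUSY}+c\int d^2x\,|w|\,{\cal O}$ up to terms of weight greater than $2$.
On the free mass shell the quartic part of ${\cal O}$
is a nonzero multiple of $\Box\bar G^2\,\Box G^2$.
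Equation (\ref{amp2}) applies to this $\Gamma$,
and shows that $c$ is a nonzero multiple of $a_1-b_1$.
We have proved the following.
{\it If the NG fermion is the only massless particle in the vacuum,
the on-shell NL/L SUSY relation holds up to weight $0$ if and only if $f=1$.
In $d=2$ it holds up to weight $2$ if and only if $f=1$ and $a_1=b_1$.}

Now we apply this to SUSY QED with one massive flavor, the FI model \cite{FI},
\be
T=e\,{\rm diag}(1,-1),\qquad W=m\Phi_1\Phi_2,\qquad e,\,m>0 .
\label{QED}
\ee
We may take $\xi\ge0$, by charge conjugation.
We examine all stationary points, stable or not.
If $\phi_0=0$, the NG fermion is the gaugino and $J=0$, so the relation fails.
In $d=2$ this is true for any values of the two scalars $v_\perp$
that come from the reduced directions of $v_a$.
If $\phi_0\ne0$, the term $e^2v_\perp^2\phi^\dagger\phi$ in the potential forces $v_\perp=0$, and
\be
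(m^2+eD)\phi_1=(m^2-eD)\phi_2=0,\qquad D=e(|\phi_1|^2-|\phi_2|^2)-{\xi\over\kappa} .
\ee
A solution with $\phi_2\ne0$ would have $eD=m^2$ and $\phi_1=0$, hence $D<0$, which is absurd.
In terms of $z=\kappa m^2/e$, the only candidate is therefore
\be
\phi_2=0,\qquad D=-{z\over\kappa},\qquad |\phi_1|^2={\xi-z\over\kappa e},\qquad \xi>z .
\ee
Here the vector and the radial mode of $\phi_1$ have the squared mass $M_V^2=2e^2|\phi_1|^2$,
the complex scalar $\phi_2$ has $2m^2$, and one Dirac fermion has $m^2+M_V^2$.
Only the NG fermion is massless.
The normalization factor is $f=2\xi z-z^2$,
so the relation holds up to weight $0$, in $d=2$ and in $d=4$, exactly when
\be
\xi={1\over2}\left(z+{1\over z}\right),\quad 0<z<1,\qquad\text{i.e.}\qquad
e=\kappa m^2\left(\xi+\sqrt{\xi^2-1}\right),\quad\xi>1 .
\label{lead}
\ee
This is the gauge invariant counterpart of Eq.(\ref{old}).
It expresses the known vacuum energy of the model (cf.\ \cite{BCG}), and still leaves $\xi$ free.

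Under Eq.(\ref{lead}) we have $b_0=z^2$, $a_0=1-z^2$ and $M_V^2=m^2(1-z^2)/z^2$.
The vector $\bff$ lies in the $\phi_2$ plane, so that
\be
a_1={1-z^2\over2m^2},\qquad b_1={z^4\over m^2(1-z^2)} .
\label{abQED}
\ee
Equation (\ref{w2}) becomes $1-z^2=\sqrt2\,z^2$.
Consequently {\it the on-shell NL/L SUSY relation between the $N=2$ NLSUSY model
and massive $N=2$ SUSY QED in $d=2$ holds up to weight $2$ if and only if}
\be
e=\sqrt{1+\sqrt2}\;\kappa m^2,\qquad \xi=\sqrt{1+\sqrt2\over2} .
\label{main}
\ee
The same values are singled out in $d=4$
if the weight $2$ correction is required to vanish in forward scattering, $t=0$.

No classical condition of this kind can fix more.
Rescale $x$ by a constant $\ell$, the fields $\phi$ and $v_a$ by $\ell^{-1}$,
and all fermions, including $\psi$, by $\ell^{-1/2}$.
This maps $(e,m)$ to $(\ell^2e,\ell m)$ at fixed $\kappa$ and $\xi$,
and multiplies both actions by the same constant.
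The only invariant parameters are $e/(\kappa m^2)$ and $\xi$,
and Eq.(\ref{main}) fixes both.

If the superpotential contains no mass, a ratio of couplings is fixed instead.
In $d=2$ take $T=e\,{\rm diag}(1,-2)$ and $W={1\over2}y\Phi_1^2\Phi_2$, with $e,y>0$.
The condition $F\ne0$ requires $\phi_1\ne0$.
Stationarity in $\phi_1$ then gives $D<0$, and stationarity in $\phi_2$ gives $\phi_2=0$.
Hence $D=-y^2|\phi_1|^2/2e$ and $M_V^2=2e^2|\phi_1|^2$,
while $\bff$ lies in the $\phi_2$ plane, of squared mass $m_S^2=2y^2|\phi_1|^2$.
Again only the NG fermion is massless.
Equations (\ref{am1}) and (\ref{w2}) give $m_S^2=\sqrt2M_V^2$ and $a_0=\sqrt2\,b_0$,
so that $f=1$ means $b_0=\sqrt2-1$.
Since $\xi=\sqrt{b_0}\,(1+2e^2/y^2)$, the relation holds up to weight $2$ if and only if
\be
{e\over y}=2^{-1/4},\qquad\xi=\sqrt{1+\sqrt2} .
\label{ratio}
\ee

Finally we consider an arbitrary renormalizable theory in $d=4$
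that obeys the relation up to weight $0$.
Other massless particles are allowed.
For $k\ge1$ the polynomials $s^{k+1}$ and $t^{k+1}+u^{k+1}$ are linearly independent,
so $a_k$ and $b_k$ can be read off from the low energy scattering of NG fermions.
Let $g$ be the largest eigenvalue of $n^AT^A$ over all real unit vectors $n$.
For $U(1)$ it is $e$ times the largest absolute value of a charge.
Contracting Eq.(\ref{FD}) with $D^A$, we find
\be
b_{-1}=2\kappa^2F^\dagger(D^AT^A)F\le{g\over\kappa}\,a_0\sqrt{b_0} .
\label{key}
\ee
The Cauchy-Schwarz inequality and Eq.(\ref{am1}) give
$a_0^2\le2a_1b_{-1}$ and $b_0^2\le b_1b_{-1}$.
Inserting these into Eq.(\ref{key}) and into Eq.(\ref{w0}), respectively, we obtain
\be
g^2\ge{\kappa^2\sqrt{b_{-1}}\over2a_1\sqrt{b_1}},\qquad
\sqrt{b_{-1}}\ge{1\over\sqrt{2a_1}+\sqrt{b_1}} .
\ee
Thus {\it for every gauge group and matter content}
\be
g^2\ \ge\ {\kappa^2\over2a_1\left(b_1+\sqrt{2a_1b_1}\right)} .
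\label{bound}
\ee
For the theory (\ref{QED}), Eq.(\ref{abQED}) inverts to
\be
{1\over m^2}=2a_1+\sqrt{2a_1b_1},\qquad z^2={\sqrt{b_1}\over\sqrt{2a_1}+\sqrt{b_1}} .
\ee
Every pair $a_1,b_1>0$ is therefore realized,
and $g=e=\kappa m^2/z$ gives equality in Eq.(\ref{bound}).
The bound is sharp for all values of $\kappa$, $a_1$ and $b_1$,
and massive SUSY QED has the smallest gauge coupling compatible with them.

When the gauge group is $U(1)$, the matrix $M_V^2$ is a number.
Then $b_0=b_1^2/b_2$ and $b_{-1}=b_1^3/b_2^2$.
Writing $F^\dagger TF=e\bar q\,F^\dagger F$, where $\bar q$ is the mean charge of the $F$ terms,
the equality in Eq.(\ref{key}) reads $\kappa b_{-1}=e|\bar q|\,(1-b_0)\sqrt{b_0}$.
Hence {\it for any superpotential}
\be
e\,|\bar q|={\kappa\,b_1^2\over\sqrt{b_2}\,(b_2-b_1^2)} .
\label{U1}
\ee
For the theory (\ref{QED}) one has $|\bar q|=1$.

Let us summarize.
The equality of the LSUSY and NLSUSY actions under the constant constraints of Ref.\cite{ST1}
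leaves the gauge coupling constant arbitrary.
When the composites must also solve the LSUSY field equations,
the constraints are replaced by Eq.(\ref{constraint}) and the coupling is restricted.
In $d=2$ the relation can be carried one step beyond the leading order, but not to weight $4$.
That step gives the values (\ref{main}) and (\ref{ratio}), which contain no adjustable constant.
In $d=4$ the dimensionless coupling is tied to the dynamics of the NG fermion
by Eqs.(\ref{bound}) and (\ref{U1}).
As in Ref.\cite{ST1}, compositeness is a postulate here,
and what we have derived are its consequences for the bare parameters,
as statements about formal derivative expansions.
The gauge field concerned is necessarily Higgsed,
so these results do not predict the observed fine structure constant.
Loop corrections to Eq.(\ref{main}), whose expansion parameter in $d=2$ is
$e^2/m^2=(1+\sqrt2)\kappa^2m^2$, and extended SUSY in $d=4$ have not been treated.

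\newpage

\end{document}
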